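# Adiabatic persistence and lifetime of Ablowitz–Ladik solitons in the complex discrete Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small solutions of the complex discrete Ginzburg–Landau equation are known to stay near those of the Ablowitz–Ladik lattice on fixed time intervals, with an error of the same order as the solutions. For standing and moving bright solitons, we prove closeness with a small *relative* error beyond the dissipative time scale $1/\epsilon$, where $\epsilon$ is the gain/loss strength. The amplitude follows an explicit adiabatic law and may change by an unbounded factor. Under linear loss, a soliton of amplitude $\beta_0\in[\epsilon^{1/2},\epsilon^{1/3}]$ is followed until it is destroyed. Its lifetime is $(4|\gamma|)^{-1}\ln(\beta_0^2/\epsilon)+O(1/\epsilon)$, where $|\gamma|$ is the damping rate of its carrier wave. Under weak linear gain, a standing soliton is followed from an arbitrarily small amplitude up to a fixed one. The proof combines an almost conserved lattice momentum, a modulated energy and the local decay of radiation.

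## I. Introduction

The complex discrete Ginzburg–Landau (DGL) equation

$$i\dot u_n=i\epsilon_1u_n+(i\epsilon_2-1)(u_{n+1}-2u_n+u_{n-1})-(i\epsilon_3-\kappa)|u_n|^2u_n,\qquad n\in\mathbb Z,\tag{1}$$

describes a chain of oscillators with linear gain or loss, diffusion, and nonlinear loss or gain. When $\epsilon_1=\epsilon_2=\epsilon_3=0$, it is the discrete nonlinear Schrödinger (DNLS) equation. We consider the focusing case and rescale $u$ so that $\kappa=-2$. The coefficients may have any signs, with $|\epsilon_1|,|\epsilon_2|\le\epsilon$ and $|\epsilon_3|\le K_0\epsilon$ for a fixed $K_0$.

The integrable relative of the DNLS equation is the Ablowitz–Ladik (AL) lattice

$$i\dot\psi_n=-(\psi_{n+1}-2\psi_n+\psi_{n-1})+\kappa'(\psi_{n+1}+\psi_{n-1})|\psi_n|^2 .\tag{2}$$

The two conservative nonlinearities agree on a wave of wavenumber $|\alpha|<\pi/2$ when $\kappa'=\kappa/(2\cos\alpha)$. For this value, (2) has the bright solitons

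$$(\Psi_z)_n=\sqrt{\cos\alpha}\,\sinh\beta\,\operatorname{sech}\big(\beta(n-x)\big)e^{i\alpha(n-x)+i\theta},\qquad z=(\beta,\alpha,x,\theta),\tag{3}$$

$$\dot x=2\beta^{-1}\sinh\beta\sin\alpha,\qquad \dot\theta-\alpha\dot x=2\cosh\beta\cos\alpha-2.\tag{4}$$

Hennig, Karachalios and Cuevas-Maraver [1, Theorem II.3] proved that solutions of (1) and (2) with data of $l^2$-size $\varepsilon\ge\epsilon$ satisfy $\|u(t)-\psi(t)\|_{l^2}\le C_1\varepsilon$ on a fixed interval $[0,T_f]$. Their constant grows exponentially with $T_f$, and the bound has the order of the solutions themselves. This leaves the following question open: *for how long does an AL soliton remain a soliton in the DGL lattice, and how do its parameters change meanwhile?*

Without gain and loss, the DNLS–AL distance is known to be $O(\varepsilon^3t)$ [2]; see [3] for nonzero backgrounds. For the soliton (3) one has $\varepsilon^2\asymp\beta$, so this bound is informative for $t\ll\beta^{-1}$, well before the nonlinear time $\beta^{-2}$. Bernier and Faou [4] proved stability of moving DNLS solitons with $\alpha=O(\beta)$. In the present units, their times are of order $\beta^{-3}$ for perturbations in the energy space and almost $\beta^{-4}$ for smooth ones. With gain and loss, formal adiabatic laws go back to [5, 6]; see [7] for the AL lattice. Rigorous modulation results for continuous media include [8, 9]. The closest in spirit is due to Westdorp and Hupkes [10], who follow a forced KdV soliton whose amplitude ranges over a fixed compact interval. We know of no such theorem for (1).

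The present paper answers the question for small bright solitons. Distances are measured in the norm

$$\|w\|_z^2=\beta^{-1}\|w\|_{l^2}^2+\beta^{-3}\|\nabla_\alpha w\|_{l^2}^2,\qquad(\nabla_\alpha w)_n=e^{-i\alpha}w_{n+1}-w_n .\tag{5}$$

In this norm $\Psi_z$ has size of order one, so distances are relative errors. Theorem II.3 shows that a solution starting near a soliton with parameters $(\beta_0,\alpha_0)$ stays near the soliton with wavenumber $\alpha_0$ and amplitude parameter

$$\bar\beta(t)=\beta_0e^{2\gamma t},\qquad\gamma=\epsilon_1-4\epsilon_2\sin^2(\alpha_0/2).\tag{6}$$

The growth exponent of the error is explicit, and this allows us to reach the end of the soliton's life. In the loss regime $\epsilon_1=-\epsilon$, $\epsilon_2=\epsilon$, with $\epsilon^{1/2}\le\beta_0\le\epsilon^{1/3}$, the relative error is $O(\epsilon/\bar\beta(t)^2)$. The solution then leaves a neighbourhood of the whole soliton family at the time

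$$\frac1{4|\gamma|}\ln\frac{\beta_0^2}{\epsilon}+O\Big(\frac1\epsilon\Big).\tag{7}$$

The argument has three steps. First, we construct an almost conserved momentum, using the modified-energy method in the lattice form due to Bernier [11]. Second, we compute the evolution of an energy–momentum functional of the type used in [4, 8], up to terms localised at the soliton. A direct Gronwall estimate of these terms would leave an unspecified exponent and would not give (7). Third, we show that they are negligible on time average. Pairing a modulated energy with a local estimate is an idea used for KdV by Holmer [12]. Here the local estimate comes from the RAGE theorem.

Section II contains these steps and the closeness theorem. Section III treats the loss and gain regimes, and Section IV gives the conclusions.

## II. Modulated energy and adiabatic closeness theorem

### a. Preliminaries: functional setting and the linearised flow

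We write $\|\cdot\|$ for the $l^2$-norm, $\langle u,v\rangle=\operatorname{Re}\sum u_n\bar v_n$ and $(f,g)=\operatorname{Re}\int_{\mathbb R}f\bar g\,dy$. The operator $g(D)$ multiplies $\hat u(k)=\sum u_ne^{-ink}$ by $g(k)$. With $\Omega(k)=2-2\cos k$ and $\gamma(k)=\epsilon_1-\epsilon_2\Omega(k)$, equation (1) reads

$$\dot u=-i\nabla H(u)+F(u),\quad H=\tfrac12\langle\Omega(D)u,u\rangle-\tfrac12\|u\|_{l^4}^4,\quad F=\gamma(D)u-\epsilon_3|u|^2u.\tag{8}$$

The vector field is polynomial on $l^2$. Hence there is a unique maximal solution on $[0,T_{\max})$, and it is unbounded if $T_{\max}<\infty$.

Fix $\pi/3\le\alpha_*<\alpha_1<\alpha_2<\pi/2$. Throughout, $|\alpha|\le\alpha_1$ and $0<\beta,\epsilon\le1$. Unless stated otherwise, positive constants $c,C$ depend only on these angles, on $K_0$ and on fixed test functions. The symbol $O(\beta^\infty)$ means $O(\beta^N)$ for every $N$.

Put $Q(y)=\operatorname{sech}y$, $\Lambda f=(yf)'$, $m=\beta\cos\alpha$, $y_n=\beta(n-x)$ and

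$$(\mathcal T_zf)_n=\beta\sqrt{\cos\alpha}\,f(y_n)e^{i\alpha(n-x)+i\theta},\qquad\Phi_z=\mathcal T_zQ,\qquad[u,f]=m^{-1}\langle u,\mathcal T_zf\rangle.\tag{9}$$

Then $\|\Psi_z-\Phi_z\|_z\le C\beta^2$, and the discrete Agmon inequality gives $\|w\|_{l^\infty}\le\beta\|w\|_z$. For Schwartz functions $f,f_1$ and a smooth periodic symbol $g$, Poisson summation and Fourier inversion give

$$[\mathcal T_zf,f_1]=(f,f_1)+O(\beta^\infty),\qquad g(D)\mathcal T_zf=\mathcal T_z\big(g(\alpha-i\beta\partial_y)f\big).\tag{10}$$

Along a curve $z(t)$,

$$\frac d{dt}\mathcal T_zf=\mathcal T_z\Big(\frac{\dot\beta}\beta\Lambda f-\frac{\dot\alpha\tan\alpha}2f+i\frac{\dot\alpha}\beta yf-\beta\dot xf'+i(\dot\theta-\alpha\dot x)f\Big).\tag{11}$$

Consequently, if $z$ and $z'$ share $x$ and $\theta$, and $d=|\ln(\beta/\beta')|+|\alpha-\alpha'|/\beta\le1$, then

$$\|\cdot\|_z\asymp\|\cdot\|_{z'},\qquad\|\Phi_z-\Phi_{z'}\|_z\le Cd.\tag{12}$$

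Every $w\in l^2$ equals $\mathcal T_zv$ for a unique $v\in H^1(\mathbb R)$ with $\operatorname{supp}\hat v\subset[-\pi/\beta,\pi/\beta]$. We call $v$ the *interpolant* of $w$. Plancherel's theorem and the bound $|\beta\sum g(y_n)-\int g|\le\beta\|g'\|_{L^1}$ give

$$\|v\|_{H^1}\asymp\|w\|_z,\qquad[w,f]=(v,f)+O(\beta\|w\|_z).\tag{13}$$

The linearisation of the continuous NLS equation at $Q$ is $\partial_sv=-i\mathcal Lv$, where $\mathcal Lv=-v''+v-4Q^2v-2Q^2\bar v$. The operator $\mathcal L$ acts as $L_+=-\partial_y^2+1-6Q^2$ on real parts and as $L_-=-\partial_y^2+1-2Q^2$ on imaginary parts. One has $(Q,Q)=2$, $(Q,\Lambda Q)=1$ and

$$\mathcal L(iQ)=\mathcal LQ'=0,\qquad\mathcal L\Lambda Q=-2Q,\qquad\mathcal L(iyQ)=-2iQ'.\tag{14}$$

Let $\mathcal F=\{Q,iQ',yQ,i\Lambda Q\}$ and $X=\{v\in H^1:(v,f)=0\text{ for all }f\in\mathcal F\}$. By (14), $X$ is invariant under the linearised flow.

**Proposition II.1.**
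1. *On $X$ one has $(\mathcal Lv,v)\ge c\|v\|_{H^1}^2$.*
2. *For every $\varsigma>0$ there is $\tau>0$ such that all solutions of $\partial_sv=-i\mathcal Lv$ in $X$ satisfy $\tau^{-1}\int_0^\tau\!\int Q|v|^2\,dy\,ds\le\varsigma\|v(0)\|_{H^1}^2$.*

**Proof:** Part 1 is Weinstein's coercivity theorem [13]. It shows that the flow is a unitary group on the complexification of $X$, with the norm $(\mathcal Lv,v)^{1/2}$.

The generator has no eigenvalues. We recall the known argument. For $S=Q\partial_yQ^{-1}$, direct computation gives $S^*S=L_-$, $SS^*=1-\partial_y^2$ and the conjugation identity $SL_+S^*=S^*(1-\partial_y^2)S$ of [14]. Hence $S^2L_+L_-=(1-\partial_y^2)^2S^2$, as in [15].

An eigenvector satisfies $\zeta v_1=L_-v_2$ and $\zeta v_2=-L_+v_1$. Thus $S^2v_2\in L^2$ solves $(1-\partial_y^2)^2S^2v_2=-\zeta^2S^2v_2$, and so it vanishes. Therefore $v_2\in\operatorname{span}\{Q,yQ\}$, and orthogonality to $\Lambda Q$ and $Q'$ gives $v_2=0$. Then $L_+v_1=0$, so $v_1$ is a multiple of $Q'$, and orthogonality to $yQ$ gives $v_1=0$.

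The RAGE theorem [16, Theorem 5.8] states that if a unitary group $U(s)$ has no point spectrum and $\mathcal C$ is compact, then $\tau^{-1}\int_0^\tau U(s)^*\mathcal CU(s)\,ds\to0$ in operator norm. Since $v\mapsto Q^{1/2}v$ is compact from $H^1$ to $L^2$, part 2 follows. $\square$

### b. An almost conserved momentum

Fix a smooth, odd, $\pi$-periodic function $p$ with $p(k)=k$ for $|k|\le\alpha_2$ and $0\le p(k)\le k$ on $[0,\pi/2]$. Set $P(u)=\frac12\langle p(D)u,u\rangle$. Then, uniformly in $\alpha$,

$$h_\alpha(k):=\Omega(k)-\Omega(\alpha)-2\sin\alpha\,(p(k)-\alpha)\asymp|e^{ik}-e^{i\alpha}|^2.\tag{15}$$

To check this, we may take $\alpha\ge0$.

- On $[0,\pi/2]$, the strict convexity of $\Omega$ and $p(k)\le k$ give $h_\alpha>0$ except at $k=\alpha$. There $h_\alpha=h_\alpha'=0$ and $h_\alpha''=2\cos\alpha$.
- On $[-\pi/2,0)$, we have $p\le0$, so $h_\alpha(k)>h_\alpha(0)\ge0$.
- On $[\pi/2,3\pi/2]$, we have $\Omega\ge2$ and $p\le\pi/2$, so $h_\alpha\ge2\cos\alpha-(\pi-2\alpha)\sin\alpha>0$.

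Compactness now gives (15). We call $u$ *symmetric* if $u_{j-n}=u_n$ for some $j\in\mathbb Z$ and all $n$. Equation (1) preserves this property.

**Proposition II.2.** *There is a real quartic form $P_4$ on $l^2$ such that $\tilde P=P+P_4$ vanishes on symmetric sequences and satisfies $\frac d{dt}\tilde P=\langle p(D)u,F(u)\rangle+\mathcal R$ along solutions of (1). For every $|\alpha|\le\alpha_1$,*

$$|P_4|\le C\|u\|_{l^\infty}^2\|\nabla_\alpha^2u\|^2,\qquad|\mathcal R|\le C\big(\epsilon\|u\|_{l^\infty}^2+\|u\|_{l^\infty}^4\big)\|\nabla_\alpha^2u\|^2.\tag{16}$$

**Proof:** On $\Sigma=\{k\in\mathbb T^4:k_1-k_2+k_3-k_4=0\}$, write $g^\sharp=g(k_1)-g(k_2)+g(k_3)-g(k_4)$ and

$$\mathcal I_q(u)=(2\pi)^{-3}\int_\Sigma q(k)\,\hat u(k_1)\overline{\hat u(k_2)}\hat u(k_3)\overline{\hat u(k_4)}\,dk_1dk_2dk_3 .$$

The field $2i|u|^2u$ changes $P$ at the rate $-\frac i2\mathcal I_{p^\sharp}$. The field $-i\Omega(D)u$ preserves $P$ and changes $\mathcal I_q$ at the rate $-i\mathcal I_{q\Omega^\sharp}$. We therefore take $P_4=\mathcal I_q$ with $q=-p^\sharp/(2\Omega^\sharp)$. This leaves $\mathcal R=dP_4(u)\big(2i|u|^2u+F(u)\big)$.

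The symbol $q$ is smooth. Indeed, in the coordinates $k_{1,3}=\xi_0\pm(\xi_1+\xi_2)$ and $k_{2,4}=\xi_0\pm(\xi_1-\xi_2)$, we have $\Omega^\sharp=8\cos\xi_0\sin\xi_1\sin\xi_2$. The function $p^\sharp$ vanishes when $\sin\xi_1=0$ or $\sin\xi_2=0$. It also vanishes when $\cos\xi_0=0$, because $p(\pi-k)=-p(k)$. We may thus divide by the three factors in turn.

The Fourier coefficients of $q$ are summable, so the associated quadrilinear form obeys Hölder's inequality. The form $P_4$ is real, since $q$ is real and invariant under $(k_1,k_3)\leftrightarrow(k_2,k_4)$. Both $p$ and $q$ are odd, so $\tilde P$ vanishes on symmetric sequences. Finally, $q=0$ when all $|k_j|\le\alpha_2$.

Use a smooth cut-off equal to one near $\alpha$ to split $u=u^{\rm lo}+u^{\rm hi}$, with $\widehat{u^{\rm lo}}$ supported within $(\alpha_2-\alpha_1)/5$ of $\alpha$. Both parts are bounded by $C\|u\|_{l^\infty}$ in $l^\infty$, and $\|u^{\rm hi}\|\le C\|\nabla_\alpha^2u\|$.

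Expand the quartic and sextic forms $P_4$ and $\mathcal R$ accordingly. In a term with at most one factor $u^{\rm hi}$, conservation of wavenumber places all four arguments of $q$ in $[-\alpha_2,\alpha_2]$, so the term vanishes. In every other term, we estimate two factors $u^{\rm hi}$ in $l^2$ and the remaining factors in $l^\infty$. $\square$

### c. Decomposition near a soliton

We determine $\beta$ and $\alpha$ from the mass and the momentum, so that they have no fast oscillations. The parameters $x$ and $\theta$ are determined by orthogonality:

$$m=\tfrac12\|u\|^2,\qquad\alpha=\tilde P(u)/m,\qquad\beta=m/\cos\alpha,\qquad[u,yQ]=[u,i\Lambda Q]=0.\tag{17}$$

**Proposition II.3.** *Let $|\alpha_0|\le\alpha_*$, and let $d=\|u-\Psi_{z_0}\|_{z_0}+\beta_0$ be sufficiently small. Then (17) has a locally unique solution $z$, smooth in $u$, with*

$$\|u-\Phi_z\|_z+\Big|\ln\frac\beta{\beta_0}\Big|+\frac{|\alpha-\alpha_0|}{\beta_0}+\beta_0|x-x_0|+|\theta-\theta_0-\alpha_0(x-x_0)|\le Cd.\tag{18}$$

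**Proof:** By (10) and (16), $m=\beta_0\cos\alpha_0(1+O(d))$ and

$$\tilde P-\alpha_0m=\tfrac12\langle(p(D)-\alpha_0)u,u\rangle+P_4=O(\beta_0^2d).$$

This gives the bounds on $\beta$ and $\alpha$, and (12) applies.

Write $x=x_0+\xi/\beta$ and $\theta=\theta_0+\alpha\xi/\beta+\vartheta$. As a function of $(\xi,\vartheta)$, the pair $([u,yQ],[u,i\Lambda Q])$ is $O(d)$-close in $C^2$ to

$$\big((Q,e^{i\vartheta}(yQ)(\cdot-\xi)),\ (Q,ie^{i\vartheta}(\Lambda Q)(\cdot-\xi))\big).$$

This map vanishes at the origin, where its Jacobian is $-\mathrm{Id}$. The implicit function theorem concludes the proof. $\square$

Along a solution of (1), write $u=\Phi_z+w$ and

$$\delta=\|w\|_z,\qquad\delta_{\rm loc}^2=\beta^{-1}\sum_nQ(y_n)|w_n|^2\le\delta^2,\qquad r=\beta+\epsilon/\beta^2,\qquad Z=\delta+r.$$

A time interval is *$\eta$-regular* if (17) holds on it with $z\in C^1$, $|\alpha|\le\alpha_1$ and $Z\le\eta$. By the same implicit function argument, $z(t)$ can be continued as long as $Z$ is small and $|\alpha|<\alpha_1$. From now on, $\eta$ is small.

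On a regular interval,

$$\|u\|_{l^\infty}\le C\beta,\qquad\|\nabla_\alpha u\|\le C\beta^{3/2},\qquad\|\nabla_\alpha^2u\|\le C\beta^{3/2}Z.$$

Proposition II.2 then gives

$$\langle(p(D)-\alpha)u,u\rangle=-2P_4=O(\beta^5Z^2),\qquad\mathcal R=O\big((\epsilon\beta^2+\beta^4)\beta^3Z^2\big).\tag{19}$$

Insert $u=\Phi_z+w$ into (17) and (19). Since $(p(D)-\alpha)\Phi_z=-\beta\mathcal T_z(iQ')+O(\beta^\infty)$, we find

$$[w,Q]=-\frac{\|w\|^2}{2m}+O(\beta^\infty),\qquad[w,f]=O(Z^2)\quad\text{for all }f\in\mathcal F.\tag{20}$$

Next, $F=\gamma(\alpha)u+\epsilon_2Bu-\epsilon_3|u|^2u$, where $B=\Omega(\alpha)-\Omega(D)$. Here $\|Bu\|\le C\beta^{3/2}$, and $\langle Bu,u\rangle=O(\beta^3)$ by (15) and (19). The identities $\dot m=\langle u,F\rangle$ and $m\dot\alpha=\langle(p(D)-\alpha)u,F\rangle+\mathcal R$ therefore yield

$$\dot m/m=2\gamma(\alpha)+O(\epsilon\beta^2),\qquad\dot\alpha=O(\epsilon\beta^2+\beta^6).\tag{21}$$

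### d. Proofs of the closeness results

We define the excess energy, its corrected and normalised form, and an error size by

$$\mathcal E=H(u)-m\Omega(\alpha)+\frac{m^3}{3\cos\alpha},\qquad Y=\frac{\mathcal E}{m^3}+\frac{\gamma(\alpha)}{m^2}[u,iQ],\qquad\rho=\delta_{\rm loc}^2+\delta^3+rZ .$$

We also put

$$\Gamma(\alpha)=\max\Big\{0,\ \max_k\gamma(k)-3\gamma(\alpha)\Big\}.$$

**Theorem II.1.** *On an $\eta$-regular interval with $\eta$ sufficiently small,*

$$c\delta^2-Cr^2\le Y\le CZ^2,\qquad|\dot Y|\le C(\epsilon+\beta^4)Z^2,\tag{22}$$

$$\dot Y\le2\Gamma(\alpha)Y+C\epsilon\rho+C|\alpha|\beta^4Z^2.\tag{23}$$

**Proof:** *Step 1: the gradient.* Put $V=(2-\beta^2/3)\sin\alpha$, $\omega=V\alpha-\Omega(\alpha)+\beta^2\cos\alpha$ and

$$G=\nabla H(u)+\omega u-Vp(D)u=\Big(h_\alpha(D)+\beta^2\cos\alpha+\tfrac13\beta^2\sin\alpha\,(p(D)-\alpha)\Big)u-2|u|^2u .$$

Introduce the symmetric operator

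$$\mathcal L_zw=(h_\alpha(D)+\beta^2\cos\alpha)w-4|\Phi_z|^2w-2\Phi_z^2\bar w.$$

We have $h_\alpha(\alpha+k)=k^2\cos\alpha-\frac13k^3\sin\alpha+O(k^4)$ and $Q''=Q-2Q^3$. By (10), it follows that $\mathcal L_z\mathcal T_zf=\beta^2\cos\alpha\,\mathcal T_z\mathcal Lf+O_{l^2}(\beta^{7/2})$ and

$$G=\mathcal L_zw-\tfrac13\beta^3\sin\alpha\,\mathcal T_z(iQ'''+iQ')+\mathcal N+O_{l^2}(\beta^{7/2}Z),\tag{24}$$

where $|\mathcal N|\le C(|\Phi_z||w|^2+|w|^3)$ pointwise. Hence, for Schwartz $f$,

$$\beta^{-2}[G,f]=\cos\alpha\,[w,\mathcal Lf]+O(\beta+\rho).\tag{25}$$

If $f$ is real, the second term of (24) drops out and the error is $O(\rho)$. With $\mathcal K=\langle h_\alpha(D)w,w\rangle$ and $\mathcal M=\beta^2\cos\alpha\|w\|^2$, we also get

$$\langle G,w\rangle=\mathcal K+\mathcal M+O(\beta^3\rho).\tag{26}$$

*Step 2: modulation.* Set $a=\beta^{-2}(\dot\theta-\alpha\dot x-\omega+V\alpha)$ and $b=\beta^{-1}(\dot x-V)$. Equation (8) reads $\dot u=-iG+i(\omega-Vp(D))u+F$. Together with (10) and (11), it gives

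$$\beta^{-2}\frac d{dt}[u,f]=\beta^{-2}[G,if]+a[u,if]-b[u,f']+e_f,\tag{27}$$

where

$$\beta^2e_f=[F,f]+\frac{\dot\beta}\beta[u,\Lambda f]-\Big(\frac{\dot m}m+\frac{\dot\alpha\tan\alpha}2\Big)[u,f]+\frac{\dot\alpha}\beta[u,iyf]+O(\beta^\infty).$$

By (21) and $[F,f]=\gamma(\alpha)[u,f]+O(\epsilon\beta)$, we have

$$|e_f|\le Cr\big(|[u,f]|+|[u,\Lambda f]|+\beta\big).$$

Thus $e_f=O(r)$. If $f$ is purely imaginary, then $[\Phi_z,f]=[\Phi_z,\Lambda f]=0$, and so $e_f=O(rZ)$.

For $f=yQ$ and $f=i\Lambda Q$, the left side of (27) vanishes. This is a linear system for $(b,a)$ with matrix $\mathrm{Id}+O(Z)$. By (14), (20) and (25),

$$|a|+|b|\le C(\delta^2+r).\tag{28}$$

Let $J=[u,iQ]=O(\delta)$. From (27) with $f=iQ$, subtract twice (27) with $f=i\Lambda Q$. Since $(Q,Q)=2(Q,\Lambda Q)$, the coefficients of $a$ and $b$ are then $O(Z)$. Therefore

$$\beta^{-2}\dot J=-\beta^{-2}[G,Q]+2\beta^{-2}[G,\Lambda Q]+O(\rho).$$

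By (25) for real $f$, (14) and (20), we have $\beta^{-2}[G,\Lambda Q]=\|w\|^2/\beta+O(\rho)$. Consequently,

$$\langle G,\Phi_z\rangle=m[G,Q]=-m\dot J+2\mathcal M+O(\beta^3\rho).\tag{29}$$

*Step 3: the size of $Y$.* Freeze $z$ and let

$$\mathcal S(u)=\tfrac12\langle(h_\alpha(D)+\beta^2\cos\alpha)u,u\rangle-\tfrac12\|u\|_{l^4}^4.$$

By (15) and (19), $\mathcal E=\mathcal S(u)-\frac23\beta^3\cos^2\alpha-2P_4\sin\alpha$. The values $\int Q'^2=\frac23$ and $\int Q^4=\frac43$ give $\mathcal S(\Phi_z)=\frac23\beta^3\cos^2\alpha+O(\beta^5)$. The cubic term of $h_\alpha$ does not contribute here, because $Q$ is real. Also $\|\nabla\mathcal S(\Phi_z)\|\le C\beta^{7/2}$. Taylor's formula yields

$$2\mathcal E=\langle\mathcal L_zw,w\rangle+O\big(\beta^3(\delta^3+\beta Z)\big)=\mathcal K+\mathcal M+O(\beta^3\rho).\tag{30}$$

We claim that, for small $\beta$ and all $w\in l^2$,

$$\beta^{-3}\langle\mathcal L_zw,w\rangle\ge c\|w\|_z^2-C\sum_{f\in\mathcal F}[w,f]^2.$$

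Otherwise there is a sequence with $\beta\to0$, $\|w_j\|_z=1$, $[w_j,f]\to0$ for $f\in\mathcal F$, and $\limsup\beta^{-3}\langle\mathcal L_zw_j,w_j\rangle\le0$. By (13), a subsequence of the interpolants $v_j$ converges weakly to some $v\in X$. Moreover,

$$\frac{\langle\mathcal L_zw_j,w_j\rangle}{\beta^3\cos^2\alpha}=\frac1{2\pi}\int\Big(1+\frac{h_\alpha(\alpha+\beta\xi)}{\beta^2\cos\alpha}\Big)|\hat v_j|^2d\xi-(4Q^2v_j+2Q^2\bar v_j,v_j)+O(\beta).$$

The weight converges locally uniformly to $1+\xi^2$, and the potential term converges by compactness. Hence $(\mathcal Lv,v)\le0$, and $v=0$ by Proposition II.1. The potential term then tends to zero, while (15) keeps the integral above a positive constant. This contradiction proves the claim.

The claim, (20), (30) and $\gamma(\alpha)J/m^2=O(r\delta)$ give the first part of (22).

*Step 4: the evolution of $Y$.* The choice of $V$ and $\omega$ gives the exact identity

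$$\dot{\mathcal E}=\langle G,F\rangle-V\mathcal R.$$

From (24), we have $\|G-h_\alpha(D)w\|\le C\beta^{5/2}Z$ and $\|G\|\le C\beta^{3/2}Z$. Also $\|h_\alpha(D)B\Phi_z\|\le C\beta^{7/2}$. Therefore

$$\langle G,Bu\rangle=\langle h_\alpha(D)Bw,w\rangle+O(\beta^4Z),\qquad\langle G,|u|^2u\rangle=O(\beta^4Z).$$

Combining these bounds with (19), (26) and (29), we obtain

$$\dot{\mathcal E}=\gamma(\alpha)\big(\mathcal K+3\mathcal M-m\dot J\big)+\epsilon_2\langle h_\alpha(D)Bw,w\rangle+O\big(\epsilon\beta^3\rho+|\alpha|\beta^7Z^2\big).$$

By (21) and (30), differentiating the factor $m^{-3}$ in $Y$ contributes $-3\gamma(\alpha)(\mathcal K+\mathcal M)/m^3+O(\epsilon\rho)$. Differentiating $\gamma(\alpha)/m^2$ contributes $O(\epsilon r\delta)$. The terms in $\dot J$ and in $\mathcal M$ cancel, which leaves

$$\dot Y=m^{-3}\big\langle h_\alpha(D)\big(\gamma(D)-3\gamma(\alpha)\big)w,w\big\rangle+O\big(\epsilon\rho+|\alpha|\beta^4Z^2\big).$$

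This proves the second part of (22). Since $h_\alpha\ge0$, the main term is at most $\Gamma(\alpha)\mathcal K/m^3$. By (30), $\mathcal K/m^3\le2Y+C\rho$, and (23) follows. $\square$

The only term of $\rho$ that can affect the growth exponent is $\delta_{\rm loc}^2$. The next result shows that it is small on average.

**Theorem II.2.** *For every $\varsigma>0$ there are $\tau,A,\eta>0$ with the following property. If $I=[t_0,t_0+\tau/(\beta^2\cos\alpha)(t_0)]$ is $\eta$-regular, then*

$$\int_I\delta_{\rm loc}^2\,dt\le\int_I(\varsigma\delta^2+Ar^2)\,dt.\tag{31}$$

**Proof:** Fix $\tau$, to be chosen below, and let $\tau\eta$ be small. By (21), the quantities $\beta$, $\cos\alpha$ and $r$ are constant on $I$ up to factors $1+O(\tau\eta)$. By (22), $Y$ varies on $I$ by at most $C\tau\eta\sup_IZ^2$. The first part of (22) then gives

$$\sup_IZ\le C\inf_IZ,\tag{32}$$

with $C$ independent of $\tau$. The same holds on shorter regular intervals.

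Suppose that (31) fails for $A=j$ and $\eta=1/j$, for all large $j$, and put $d_j=\sup_I\delta$. Since $\delta_{\rm loc}\le\delta$, we have $\sup_Ir=o(d_j)$. By (32), the mean of $\delta_{\rm loc}^2$ over $I$ is then at least $c\varsigma d_j^2$.

For $s\in[0,\tau]$, let $v_j(s)$ be the interpolant of $w/d_j$ at the time $t_0+s/(\beta^2\cos\alpha)(t_0)$. Then $\|v_j(s)\|_{H^1}\le C$. Integrate (27), and use (10), (13), (25), (28) and $\delta^2+r=o(d_j)$. For every Schwartz $f$, this gives

$$(v_j(s)-v_j(0),f)=\int_0^s(v_j,\mathcal L(if))\,ds'+o(1),$$

uniformly in $s$.

By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence satisfies $v_j(s)\rightharpoonup v(s)$ in $H^1$ for every $s$. The limit is a bounded weak solution of $\partial_sv=-i\mathcal Lv$, so it is given by the linearised flow. It lies in $X$ by (20).

Finally, $\delta_{\rm loc}^2/d_j^2=\cos\alpha\int Q|v_j|^2dy+O(\beta)$. Compactness and dominated convergence give

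$$\frac1\tau\int_0^\tau\!\!\int Q|v|^2\,dy\,ds\ge c\varsigma,\qquad\|v(0)\|_{H^1}\le C,$$

with $c$ and $C$ independent of $\tau$. For a suitable choice of $\tau$, this contradicts Proposition II.1. $\square$

Theorems II.1 and II.2 together give the main result.

**Theorem II.3.** *For every $\sigma>0$ there are $\eta_0,C>0$, depending only on $\sigma$, $\alpha_*$ and $K_0$, such that the following holds. Let $|\alpha_0|\le\alpha_*$, $u^0\in l^2$ and $d_0=\|u^0-\Psi_{z_0}\|_{z_0}$. With $\bar\beta$ as in (6), put*

$$E(t)=\Big(d_0+\beta_0+\frac\epsilon{\beta_0^2}\Big)e^{\lambda t}+\bar\beta(t)+\frac\epsilon{\bar\beta(t)^2},\qquad\lambda=\Gamma(\alpha_0)+\sigma\epsilon.$$

*Assume that $E(T_f)\le\eta_0$ and that one of the following conditions holds:*

*(a) $\int_0^{T_f}\bar\beta^4dt\le1$;*

*(b) $\alpha_0=0$ and $u^0$ is symmetric.*

*Then the solution of (1) with $u(0)=u^0$ exists on $[0,T_f]$. There are $C^1$ functions $x,\theta$ such that, with $\bar z=(\bar\beta,\alpha_0,x,\theta)$ and for all $t\in[0,T_f]$,*

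$$\|u(t)-\Psi_{\bar z(t)}\|_{\bar z(t)}\le CE(t),\tag{33}$$

$$|\dot x-2\sin\alpha_0|\le C\bar\beta E,\qquad|\dot\theta-\alpha_0\dot x+\Omega(\alpha_0)-\bar\beta^2\cos\alpha_0|\le C\bar\beta^2E.\tag{34}$$

**Proof:** Constants may now depend on $\sigma$. Each of the three terms of $E(s)e^{\lambda(t-s)}$ is an exponential in $s$, so it is largest at $s=0$ or at $s=t$. Hence

$$E(s)\le3e^{-\lambda(t-s)}E(t),\qquad0\le s\le t.\tag{35}$$

By Proposition II.3, the decomposition exists at $t=0$, and $Z(0)\le CE(0)$. Consider an $\eta$-regular interval $[0,t_1]\subset[0,T_f]$ on which $|\ln(\beta/\bar\beta)|\le1$ and $|\alpha-\alpha_0|\le\eta$. On this interval $r\le CE$. In case (b), Proposition II.2 gives $\alpha\equiv0$. Thus in both cases $\int_0^{t_1}|\alpha|\beta^4dt\le C$.

*The parameters.* Since $\Gamma(\alpha_0)\ge-2\gamma(\alpha_0)$, we have $\bar\beta(s)\le\bar\beta(t)e^{\Gamma(\alpha_0)(t-s)}$. With (35), this gives

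$$\bar\beta(s)^2\le\bar\beta(s)E(s)\le3\bar\beta(t)E(t)e^{-\sigma\epsilon(t-s)}.$$

In case (a), we integrate the second equation of (21) and use (18), obtaining $|\alpha-\alpha_0|\le C\bar\beta E$. In case (b) this bound is trivial. The first equation of (21) then gives

$$\Big|\ln\frac{m(t)}{m(0)}-2\gamma(\alpha_0)t\Big|\le C\epsilon\int_0^tE^2ds\le CE(t)^2.$$

Therefore

$$|\ln(\beta/\bar\beta)|+|\alpha-\alpha_0|/\bar\beta\le CE.\tag{36}$$

*The remainder.* Put $\lambda'=\Gamma(\alpha_0)+\sigma\epsilon/2$ and

$$W(t)=\exp\Big(-2\lambda't-C_1\int_0^t|\alpha|\beta^4ds\Big)\asymp e^{-2\lambda't}.$$

Note that $|\Gamma(\alpha)-\Gamma(\alpha_0)|\le C\epsilon\eta$. Take $C_1$ large and $\eta$ small. Then (22), (23) and Young's inequality give

$$\frac d{dt}(WY)\le W\Big(\epsilon\big(C_2\delta_{\rm loc}^2-c_2\sigma\delta^2\big)+C(\epsilon+|\alpha|\beta^4)r^2\Big),\tag{37}$$

with $c_2$ and $C_2$ independent of $\eta$.

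Apply Theorem II.2 with $\varsigma=c_2\sigma/(2C_2)$. Divide $[0,t]$ into consecutive intervals of the type considered there, followed by a shorter one. For small $\eta$, the weight $W$ varies by at most a factor $2$ on each of them. On the complete intervals, (31) shows that the negative term in (37) absorbs the local term, at the cost of $C\epsilon\int Wr^2$. On the last interval, (32) bounds the contribution of the local term by $C\tau\eta W(t)Z(t)^2$. The lower bound in (22) absorbs this when $\eta$ is small. We arrive at

$$Z(t)^2\le C\Big(e^{2\lambda't}Z(0)^2+r(t)^2+\int_0^t(\epsilon+|\alpha|\beta^4)e^{2\lambda'(t-s)}r(s)^2ds\Big).$$

By (35), $e^{2\lambda'(t-s)}r(s)^2\le CE(t)^2e^{-\sigma\epsilon(t-s)}$. Hence $Z\le CE$ on $[0,t_1]$.

Now fix $\eta$ and choose $\eta_0$ small. Since $E\le3\eta_0$ on $[0,T_f]$, this bound and (36) strictly improve the assumptions made on $[0,t_1]$. They also bound $\|u\|$. By continuation, we may take $t_1=T_f$.

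Estimate (33) follows from $Z\le CE$, (36) and (12). For (34), insert (28) and (36) into

$$\dot x=V+\beta b,\qquad\dot\theta-\alpha\dot x=\beta^2\cos\alpha-\Omega(\alpha)+\beta^2a,$$

and use $\Omega(\alpha)-\Omega(\alpha_0)=2(\alpha-\alpha_0)\sin\alpha_0+O(\bar\beta^2E^2)$. $\square$

The theorem also applies when all $\epsilon_i$ vanish. Taking $\epsilon=\beta_0^4$, we obtain orbital stability of DNLS solitons in the norm (5) up to $t=\beta_0^{-4}$, for every wavenumber $|\alpha_0|<\pi/2$; compare [4].

The following corollary is the direct counterpart of [1, Corollary II.1]. No parameter is modulated in it.

**Corollary II.1.** *Let $u^0=\psi^0=\Psi_{z_0}$ with $|\alpha_0|\le\alpha_*$, and let $\psi(t)$ be the AL soliton (3)–(4). If $\beta_0+\epsilon/\beta_0^2$ is sufficiently small, then for $0\le t\le c\min\{\epsilon^{-1},\beta_0^{-4}\}$,*

$$\|u(t)-\psi(t)\|_{l^2}\le C\|\psi^0\|_{l^2}\Big(\beta_0+\frac\epsilon{\beta_0^2}+\epsilon t\Big)(1+\beta_0^2t).$$

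**Proof:** On this interval, (a) holds, $E(t)\le CE(0)$ and $|\bar\beta/\beta_0-1|\le C\epsilon t$. By (4), (18) and (34), the quantities $\beta_0x$ and $\theta-\alpha_0x$ differ from their AL values by at most $C(E(0)+\epsilon t)(1+\beta_0^2t)$. The estimate follows from (11) and (33). $\square$

## III. Asymptotic behaviour in the gain/loss regimes

In this section $u^0=\Psi_{z_0}$ with $|\alpha_0|\le\alpha_*$, and $\epsilon_3$ may have either sign.

### A. Linear loss: the lifetime of the soliton

We define the lifetime as the exit time from a neighbourhood of the whole soliton family:

$$T_\eta=\inf\Big\{t\ge0:\ \inf_z\|u(t)-\Psi_z\|_z>\eta\Big\}.$$

The inner infimum runs over all $0<\beta\le1$, $|\alpha|\le\alpha_*$ and $x,\theta\in\mathbb R$.

**Theorem III.1.** *Let $\epsilon_1=-\epsilon$ and $\epsilon_2=\epsilon$, so that $\gamma=-(3-2\cos\alpha_0)\epsilon$. Let $\epsilon$ be sufficiently small and $\epsilon^{1/2}\le\beta_0\le\epsilon^{1/3}$. Then $T_{\max}=\infty$, and the following statements hold.*

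1. *Adiabatic decay. As long as $\epsilon/\bar\beta(t)^2\le c$, one has $\|u(t)-\Psi_{\bar z(t)}\|_{\bar z(t)}\le C\epsilon/\bar\beta(t)^2$.*
2. *Closeness for all times. For every $t\ge0$, one has $\inf_{x,\theta}\|u(t)-\Psi_{(\bar\beta(t),\alpha_0,x,\theta)}\|_{l^2}\le C\epsilon^{1/4}$.*
3. *Lifetime. For every sufficiently small $\eta>0$ there is $C_\eta$, independent of $\epsilon$ and $z_0$, such that*

$$\Big|T_\eta-\frac1{4|\gamma|}\ln\frac{\beta_0^2}\epsilon\Big|\le\frac{C_\eta}\epsilon.$$

**Proof:** We have $-5\epsilon\le\gamma(k)\le-\epsilon$, and $\|u^0\|$ is small. The mass balance therefore gives

$$-11\epsilon\le\frac d{dt}\ln\|u\|^2\le-\epsilon,\tag{38}$$

and so $T_{\max}=\infty$. Put $T_*=(4|\gamma|)^{-1}\ln(\beta_0^2/\epsilon)$ and $\mu(t)=\epsilon/\bar\beta(t)^2=e^{4|\gamma|(t-T_*)}$.

1\. Here $\Gamma(\alpha_0)=3|\gamma|-\epsilon$. With $\sigma=1$ we have $\lambda=3|\gamma|<4|\gamma|$. Since $\beta_0\le\mu(0)$, it follows that $E(t)\le4\mu(t)$. Condition (a) holds, because $\int_0^\infty\bar\beta^4dt\le\beta_0^4/(8\epsilon)\le1$. Thus Theorem II.3 applies as long as $\mu\le\eta_0/4$.

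2\. Let $t_1$ be the first time $t\ge0$ at which $\mu\ge\eta_0/4$. Then $|t_1-T_*|\le C/\epsilon$, and both $\bar\beta(t_1)$ and $\|u(t_1)\|^2$ are at most $C\epsilon^{1/2}$. Before $t_1$, part 1 bounds the $l^2$-distance by $C\bar\beta^{1/2}\mu=C\epsilon^{1/4}\mu^{3/4}$. After $t_1$, both $u$ and the soliton have norm at most $C\epsilon^{1/4}$, by (38) and (6).

3\. Part 1 gives $T_\eta\ge T_*-C_\eta/\epsilon$. For the upper bound, let $t_2=t_1+\tau_1/\epsilon$ and $t_3=t_2+\tau_2/\epsilon$, with constants $\tau_1,\tau_2$ to be chosen. Suppose that $T_\eta>t_3$.

At each time in $[t_2,t_3]$, the solution is then within $2\eta$ of some $\Psi_z$. For small $\eta$, this implies $\beta\asymp\|u\|^2$ and $\|u\|_{l^\infty}\le C\|u\|^2$. Denote the solitons at $t_2$ and $t_3$ by $\Psi^{(2)}$ and $\Psi^{(3)}$, and their amplitude parameters by $\beta_2$ and $\beta_3$. By (38),

$$\|u(t_2)\|^4\le C\epsilon e^{-2\tau_1},\qquad\beta_2\le Ce^{11\tau_2}\beta_3 .$$

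Let $U=\exp\big((t_3-t_2)(\gamma(D)-i\Omega(D))\big)$. Its symbol has modulus at most $e^{-\tau_2}$. Duhamel's formula gives

$$\|u(t_3)-U\Psi^{(2)}\|\le C\big(\eta+\tau_2e^{-2\tau_1}\big)\beta_2^{1/2}.$$

Every soliton satisfies $\|\hat\Psi_z\|_{L^\infty}\le\|\Psi_z\|_{l^1}\le C$ and, by Poisson summation, $\|\hat\Psi_z\|_{L^1}\le C\beta$. Hence $|\langle U\Psi^{(2)},\Psi^{(3)}\rangle|\le Ce^{-\tau_2}\beta_3$. It follows that

$$c\beta_3\le\langle u(t_3),\Psi^{(3)}\rangle\le C\beta_3\Big(e^{-\tau_2}+e^{6\tau_2}\big(\eta+\tau_2e^{-2\tau_1}\big)\Big).$$

This is impossible if we first take $\tau_2$ large, and then $\tau_1$ large and $\eta$ small. Therefore $T_\eta\le t_3\le T_*+C/\epsilon$. $\square$

The last step shows how the soliton is destroyed. To remain a soliton, the pulse must widen as it loses mass. Once $\beta^2\ll\epsilon$, the evolution is essentially linear and its spectrum can no longer narrow. In particular, the smallness of $\epsilon/\bar\beta^2$ in Theorem II.3 cannot be dropped.

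### B. Linear gain: adiabatic amplification

**Theorem III.2.** *Let $\epsilon_1=\epsilon_2=\epsilon$, so that $\gamma=(2\cos\alpha_0-1)\epsilon$, and fix $0<\nu\le1$. There are $\beta_*,C>0$, independent of $\epsilon$ and $z_0$, for which the following statements hold.*

1. *Standing solitons. Let $\alpha_0=0$, $2x_0\in\mathbb Z$ and $0<\epsilon\le\beta_0^{2+\nu}$. Then $\|u(t)-\Psi_{\bar z(t)}\|_{\bar z(t)}\le C\bar\beta(t)^\nu$ as long as $\bar\beta(t)=\beta_0e^{2\epsilon t}\le\beta_*$.*
2. *Moving solitons. Let $\cos\alpha_0\ge2/3$ and $\epsilon\le\beta_0^{2+\nu}$. Then the same estimate holds as long as $\bar\beta(t)\le\min\{\beta_*,\epsilon^{1/4}\}$.*
3. *Neutral solitons. Let $\alpha_0=\pm\pi/3$. Then $\kappa'=\kappa$ and $\bar\beta\equiv\beta_0$. For $t\le\beta_0^{-4}$, the relative error is at most $C(\beta_0+\epsilon/\beta_0^2)e^{(1+\nu)\epsilon t}$, as long as this quantity is small.*

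**Proof:** Here $\Gamma(\alpha_0)=\epsilon\max\{0,4-6\cos\alpha_0\}$.

In cases 1 and 2, we have $\Gamma(\alpha_0)=0$ and $\gamma\ge\epsilon/3$. With $\sigma=2\nu/3$, it follows that $e^{\lambda t}\le(\bar\beta/\beta_0)^\nu$, and hence $E\le4\bar\beta^\nu$ while $\bar\beta\le1$. Choose $\beta_*$ so that $4\beta_*^\nu\le\eta_0$. In case 1, condition (b) holds. In case 2, condition (a) holds, because $\int_0^t\bar\beta^4ds\le\bar\beta(t)^4/(8\gamma)\le1$.

In case 3, we have $\gamma=0$ and $\Gamma(\alpha_0)=\epsilon$, and we take $\sigma=\nu$. In all three cases the conclusion is (33). $\square$

## IV. Conclusions

For small bright solitons, the fixed-time closeness of [1] extends to an adiabatic theorem with a small relative error. Its validity reaches times of order $\epsilon^{-1}\ln(1/\epsilon)$, over which the amplitude changes by an unbounded factor. Under linear loss, the description covers the entire life of the soliton, and the lifetime is determined up to an additive term of order $1/\epsilon$. Under linear gain, a standing soliton is followed up to an amplitude that does not depend on its initial size.

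These results concern data near the solitons (3) with $\epsilon\ll\beta_0^2$, whereas the estimate of [1] applies to all small data. Dark and Peregrine solitons are not covered. For moving solitons, condition (a) comes from the sextic remainder in the momentum balance, and we do not claim that it is optimal. Two natural open problems are to extend the lifetime formula to larger initial amplitudes and to describe the pulse after it leaves the soliton family.
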